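# Weighted parabolic estimates by sweeping: a short proof of the Stinga–Torrea theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the weighted, mixed-norm, weak-type and BMO estimates of Stinga and Torrea for $\partial_tu-a^{ij}(t)\partial_{ij}u+u=f$ without singular integral theory. A point source can be spread over a ball without changing the solution outside that ball. From this and the $L^2$ estimate we obtain, in about a page,
$$|\langle\partial_{ij}u,g\rangle|\le C\int Mf\,Mg .$$
The weighted estimates then follow from the maximal theorem. The same lemma in the time variable gives the mixed norms. We also recover the principal value formulas, and we disprove and repair three side assertions of the original statements.

## 1. The theorem and what is new

### 1.1. Statement

Let $a(t)$ be a measurable symmetric matrix with $\Lambda|\xi|^2\le a^{ij}(t)\xi_i\xi_j\le\Lambda^{-1}|\xi|^2$, and let $L=\partial_t-a^{ij}(t)\partial_{ij}+1$. Write
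$$z=(t,x),\qquad \zeta=(s,y),\qquad d(z,\zeta)=\max(|t-s|^{1/2},|x-y|).$$
Balls and $A_p$ classes on $\mathbb R^{1+n}$ refer to the metric $d$. Put
$$G_A(x)=\frac{e^{-\langle A^{-1}x,x\rangle/4}}{(4\pi)^{n/2}\sqrt{\det A}},\qquad \Gamma(z,\zeta)=1_{s<t}\,e^{-(t-s)}G_{\int_s^ta}(x-y).$$
Derivatives of $\Gamma$ act on $z$. Let $P(t,s)\phi(x)=\int\Gamma(z,\zeta)\phi(y)\,dy$ and
$$u(z)=Uf(z)=\int\Gamma(z,\zeta)f(\zeta)\,d\zeta,\qquad\text{so that}\qquad u(t)=\int_{-\infty}^tP(t,s)f(s)\,ds .$$

Let $Y$ be one of the following spaces.

- **(A)** $L^p(\mathbb R^{1+n},w)$, with $1\le p<\infty$ and $w\in A_p$.
- **(B)** $L^q(\mathbb R,\nu;L^p(\mathbb R^n,\omega))$, with $1\le q<\infty$, $1<p<\infty$, $\nu\in A_q$ and $\omega\in A_p$.
- **(C)** $L^q(\mathbb R,\nu;C^\alpha(\mathbb R^n))$, with $0<\alpha<1$, $1\le q\le\infty$ and $\nu\in A_q$ ($\nu=1$ if $q=\infty$).

If the outer exponent is $1$, let $\widetilde Y$ be the corresponding weak-$L^1$ space. Otherwise let $\widetilde Y=Y$.

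We use the following conventions.

- As in [ST], $C^\alpha$ is taken modulo constants and normed by the Hölder seminorm $[\cdot]_\alpha$. We choose representatives with $f(\cdot,0)\in L^q(\nu)$.
- At the weak endpoints of (A) and (B), derivatives of $u$ are defined, as in [ST], by continuous extension from test functions $f$.
- A classical solution is continuous together with its first two $x$-derivatives, is locally Lipschitz in $t$, and satisfies the equation for a.e. $t$.

**Theorem 1.**

**(i) Main estimates.** For all $f\in Y$,
$$\|u\|_Y+\|\partial_{ij}u\|_{\widetilde Y}+\|\partial_tu\|_{\widetilde Y}\le C\|f\|_Y .$$
The bound for $u$ also holds in (B) with $p=1$. It holds with $C=1$ in unweighted $L^p(\mathbb R^{1+n})$, $1\le p\le\infty$.

**(ii) BMO.** Let $(Z,X)$ be $(\mathbb R^{1+n},\mathbb R)$, or $(\mathbb R,L^p(\omega))$ with $p,\omega$ as in (B). Let $w^{-1}\in A_1(Z)$, and let $f:Z\to X$ be bounded with compact support. With $M^\#$ the $X$-valued sharp maximal function,
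$$\|wM^\#(\partial_{ij}u)\|_{L^\infty(Z)}+\|w(\partial_tu-a^{kl}\partial_{kl}u)\|_{L^\infty(Z;X)}\le C\|wf\|_{L^\infty(Z;X)} .$$
If $a$ is constant, $wM^\#(\partial_tu)$ obeys the same bound.

**(iii) Formulas.** For $f\in Y$,
$$\partial_{ij}u=\lim_{\varepsilon\to0}\int_{d(z,\zeta)>\varepsilon}\partial_{ij}\Gamma\,f\,d\zeta-I_{ij}f=\lim_{\varepsilon\to0}\int_{t-s>\varepsilon^2}\partial_{ij}\Gamma\,f\,d\zeta,\tag{1.1}$$
$$\partial_tu=\lim_{\varepsilon\to0}\int_{d(z,\zeta)>\varepsilon}\partial_t\Gamma\,f\,d\zeta+Jf=\lim_{\varepsilon\to0}\int_{t-s>\varepsilon^2}\partial_t\Gamma\,f\,d\zeta+f,\tag{1.2}$$
where
$$I_{ij}(t)=\int_{|y|>1}\frac{y_i(a(t)^{-1}y)_j}{|y|^2}\,G_{a(t)}(y)\,dy,\qquad J(t)=\int_{|y|<1}G_{a(t)}(y)\,dy .$$
In (A) and (B) the limits hold a.e. and in $\widetilde Y$.

In (C) they hold for a.e. $t$, locally uniformly in $x$. They are uniform in $x$ if also $f\in L^1_{\rm loc}(\mathbb R;C_b(\mathbb R^n))$. They hold in $\widetilde Y$ if $q<\infty$ and $f$ lies in the closure of $C_c^\infty$.

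**(iv) Classical solutions.** If $f\in C_c^2$, then $u$ is the unique bounded classical solution of $Lu=f$. Formulas (1.1) and (1.2) then hold for all $x$ at every Lebesgue point $t$ of $a$.

**(v) Cauchy problem.** For $t>0$ let $v(t)=P(t,0)g+\int_0^tP(t,s)f(s)\,ds$. Then $\|v\|_p\le\|f\|_p+\|g\|_p$ for $1\le p\le\infty$. For $C_c^2$ data, $v$ is the unique bounded classical solution of $Lv=f$, $v(0)=g$. Its derivatives are the last expressions in (1.1) and (1.2), plus those of $P(t,0)g$ taken under the integral sign. For $g=0$, parts (i)–(iii) hold on the half-space.

The substitution $y=2a(t)^{1/2}x$ turns $I_{ij}$ and $J$ into the expressions in [ST]. Theorem 1 contains Theorems 1.1–1.8 of the arXiv version of [ST], except for three side assertions:

- the BMO bound for $\partial_tu$ with general $a$;
- in case (C), norm convergence of the truncations for every $f$;
- in case (C), uniform convergence of the truncations for unbounded $f$.

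Section 7 shows that these three assertions are false.

### 1.2. Previous proofs

The unweighted mixed-norm estimates are due to Krylov [K1, K2]. Stinga and Torrea check size and smoothness conditions on the kernel. They then quote the weighted vector-valued Calderón–Zygmund theorem on spaces of homogeneous type, including its bounds for maximal truncations.

The strong-type Sobolev estimates are also known for more general equations. Dong and Kim [DK] use mean oscillation estimates, a weighted Fefferman–Stein theorem and extrapolation. Gallarati and Veraar [GV] use the $H^\infty$-calculus and $R$-boundedness.

The shortest complete route I know that includes the weak endpoints is sparse domination [La, LO, Lo]. It has four stages:

1. a Calderón–Zygmund decomposition, for the unweighted weak type;
2. a bound for a maximal truncation operator, from kernel smoothness;
3. a recursive selection of cubes;
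4. weighted strong and weak bounds for sparse operators.

For Hölder norms, Choi [Ch, Lemma 2.6] found a pointwise bound by the maximal function in time; see also [CR, Lemma 3.2]. I include a direct proof of the version needed here and claim no novelty for it.

### 1.3. What is new

The new step is Theorem 3. Its proof is one telescoping sum and one triangle inequality, and it replaces all four stages above. Beyond the maximal theorem, on which the earlier proofs also rest, it needs no cubes, stopping times, kernel smoothness, interpolation or extrapolation. The same construction gives the a.e. convergence in (iii).

The inequality in Theorem 3 is known for Calderón–Zygmund operators, since it follows from sparse domination. To my knowledge, the hypothesis and the proof are new. They exploit the fact that $U$ inverts a differential operator, and I make no claim about general singular integrals.

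Three ideas are borrowed. Sweeping is Poincaré's balayage. Ouyang, Spector and Stockdale [OSS] proved an unweighted weak-type bound by making the bad part invisible outside an exceptional set; they use an obstacle problem, whereas the decomposition below is explicit and linear. Telescoping over the levels of a maximal function comes from the atomic decomposition of Hardy spaces [S, Ch. III].

### 1.4. Facts used

Let $M$ be the uncentred maximal operator over open balls, Euclidean or parabolic. Besides Plancherel's theorem and Lebesgue differentiation, we use the following.

**(F1)** If $w\in A_p$, then $M$ is bounded on $L^p(w)$ for $1<p<\infty$, and from $L^1(w)$ to $L^{1,\infty}(w)$ for $p=1$ [Mu, Ca]. By the definitions, $A_1\subset A_2$, and $w\in A_p$ implies $w^{1-p'}\in A_{p'}$.

**(F2)** If $\Phi\ge0$ is a nonincreasing function of the distance to $0$, then $\Phi*|f|\le\|\Phi\|_1Mf$, because $\Phi$ is a superposition of indicators of balls. Hence convolution with $\Phi$ has norm at most $C\|\Phi\|_1$ on $L^p(w)$ for $w\in A_p$ and $1\le p<\infty$. For $p=1$ use Fubini and $Mw\le Cw$.

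**(F3)** The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e. on its zero set [GT, Lemma 7.7]. Applying this twice, so does the Hessian of a $W^{2,1}_{\rm loc}$ function.

The constants in Theorem 1 depend only on $n$, $\Lambda$, the exponents and the weight constants.

## 2. The sweeping inequality

Let $(Z,d)$ be the real line ($N=1$) or parabolic $\mathbb R^{1+n}$ ($N=n+2$), so that $|B(z,r)|=cr^N$. Let $X$ be a separable reflexive Banach space; only $\mathbb R$ and $L^p(\omega)$ will occur. Write $|\cdot|$ for the norms of $X$ and $X^*$, and $Mf=M|f|$.

A *sweeping kernel* is a measurable family of operators $\kappa_r(z,\zeta)$ on $X$, for $r>0$, with
$$\|\kappa_r(z,\zeta)\|\le Cr^{-N}1_{d(z,\zeta)<r}.$$
For an open set $\Omega\ne Z$ put $\delta(\zeta)=\frac13\operatorname{dist}(\zeta,\Omega^c)$ and
$$S_\Omega f(z)=1_{\Omega^c}(z)f(z)+\int_\Omega\kappa_{\delta(\zeta)}(z,\zeta)f(\zeta)\,d\zeta .$$
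For $E\subset Z$ let
$$E_\Omega=\bigcup_{\zeta\in E}B(\zeta,\delta(\zeta))\subset\Omega ,$$
where balls of radius $0$ are empty. If $f$ vanishes off $E$, then $f-S_\Omega f$ vanishes off $E_\Omega$.

**Lemma 2.** We have $|S_\Omega f|\le CMf$ a.e. If $Mf\le\lambda$ on $\Omega^c$, then also $|S_\Omega f|\le C\lambda$ a.e.

*Proof.* Off $\Omega$ we have $|S_\Omega f|=|f|\le Mf$ a.e. Now let $z\in\Omega$. Since $\delta$ is $\frac13$-Lipschitz, $d(z,\zeta)<\delta(\zeta)$ implies $\frac34\delta(z)<\delta(\zeta)<\frac32\delta(z)$. So $\int_\Omega\|\kappa_{\delta(\zeta)}(z,\zeta)\|\,|f(\zeta)|\,d\zeta$ is at most $C$ times the average of $|f|$ over $B(z,4\delta(z))$. This ball contains both $z$ and a point of $\Omega^c$. ∎

Fix $1<p_0<\infty$. Call a bounded operator $T$ on $L^{p_0}(Z;X)$ *sweepable* if there is a sweeping kernel such that, for all $\Omega$, $E$ and $f\in L^{p_0}(Z;X)$,
$$f=0\ \text{ off }E\quad\Longrightarrow\quad T(f-S_\Omega f)=0\ \text{ a.e. off }E_\Omega .\tag{2.1}$$

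**Theorem 3.** Suppose that $T$ and its adjoint $T^*$ on $L^{p_0'}(Z;X^*)$ are sweepable. Then, for bounded $f,g$ with bounded support,
$$|\langle Tf,g\rangle|\le C\int_ZMf\,Mg .\tag{2.2}$$
Consequently $T$ extends boundedly to $L^q(w;X)$ for $1<q<\infty$ and $w\in A_q$. It also extends boundedly from $L^1(w;X)$ to $L^{1,\infty}(w;X)$ for $w\in A_1$.

*Proof.* **Telescoping.** The sets $\Omega_k=\{Mf>2^k\}$, $k\in\mathbb Z$, are open and bounded. For large $k$ they are empty, so $S_{\Omega_k}f=f$. By Lemma 2 and dominated convergence, $S_{\Omega_k}f\to0$ in $L^{p_0}$ as $k\to-\infty$. Hence
$$f=\sum_k\Delta_kf,\qquad \Delta_k=S_{\Omega_{k+1}}-S_{\Omega_k}.$$
In the same way $g=\sum_l\Delta'_lg$ in $L^{p_0'}$, using the sets $\Omega'_l=\{Mg>2^l\}$ and the sweeping kernel of $T^*$. Since $\sum_k2^k1_{\Omega_k}\le2Mf$, and likewise for $g$, it suffices to prove
$$|\langle T\Delta_kf,\Delta'_lg\rangle|\le C2^{k+l}|W|,\qquad W=\Omega_k\cap\Omega'_l .\tag{2.3}$$

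**One pair of levels.** Let $\delta$ and $\delta'$ be the radius functions of $\Omega_k$ and $\Omega'_l$. Put $E=\{\delta\le3\delta'\}$, $F=\{\delta'\le3\delta\}$ and
$$f_1=\Delta_k(1_Ef),\quad f_2=\Delta_k(1_{E^c}f),\quad g_1=\Delta'_l(1_Fg),\quad g_2=\Delta'_l(1_{F^c}g).$$
Lemma 2 gives $|f_1|,|f_2|\le C2^k$ and $|g_1|,|g_2|\le C2^l$.

We have $\Delta_kh=(h-S_{\Omega_k}h)-(h-S_{\Omega_{k+1}}h)$ and $\Omega_{k+1}\subset\Omega_k$. So, by (2.1), both $f_1$ and $Tf_1$ vanish off $E_{\Omega_k}$. This set lies in $W$, because $\delta\le\operatorname{dist}(\cdot,Z\setminus\Omega'_l)$ on $E$. Hölder's inequality gives
$$\|Tf_1\|_1\le|W|^{1/p_0'}\|Tf_1\|_{p_0}\le C2^k|W| .$$
Symmetrically, $\|T^*g_1\|_1\le C2^l|W|$.

Now let $\zeta\notin E$ and $z\notin F$. Since $\delta-\delta'$ is $\frac23$-Lipschitz,
$$\tfrac23d(z,\zeta)\ge(\delta-\delta')(\zeta)+(\delta'-\delta)(z)>\tfrac23\big(\delta(\zeta)+\delta'(z)\big).$$
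So $B(\zeta,\delta(\zeta))$ and $B(z,\delta'(z))$ are disjoint. The function $Tf_2$ vanishes off the union of the balls of the first kind, and $g_2$ vanishes off the union of those of the second kind. Thus $\langle Tf_2,g_2\rangle=0$, and
$$\langle T\Delta_kf,\Delta'_lg\rangle=\langle Tf_1,g_1+g_2\rangle+\langle f_2,T^*g_1\rangle .$$
This proves (2.3), and hence (2.2).

**Strong type.** By Hölder's inequality and (F1), the right side of (2.2) is at most $C\|f\|_{L^q(w;X)}\|g\|_{L^{q'}(w^{1-q'};X^*)}$. Take the supremum over $g$.

**Weak type.** Let $w\in A_1$ and $\Omega=\{Mf>\lambda\}$. By (2.1), $Tf=TS_\Omega f$ off $\Omega$. The $L^2(w)$ bound just proved, Lemma 2 and (F1) give
$$w\{|Tf|>\lambda\}\le w(\Omega)+\frac C{\lambda^2}\int\min(Mf,\lambda)^2w
=w(\Omega)+\frac C{\lambda^2}\int_0^\lambda2\mu\,w\{Mf>\mu\}\,d\mu\le\frac C\lambda\|f\|_{L^1(w;X)} .$$
Both bounds extend by density. ∎

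## 3. The main estimates: proof of (i) and (iv)

Fix $i,j$ and write $T=\partial_{ij}U$ and $K=\partial_{ij}\Gamma$.

### 3.1. Gaussian facts

Since $\widehat G_A(\xi)=e^{-\langle A\xi,\xi\rangle}$, we have $P(t,\sigma)P(\sigma,s)=P(t,s)$ for $s<\sigma<t$, and $L\Gamma(\cdot,\zeta)=0$ away from $\zeta$. With $\tau=t-s>0$ and $d=d(z,\zeta)$, ellipticity and scaling give
$$|\nabla_x^m\Gamma|\le C_me^{-\tau}\tau^{-(n+m)/2}e^{-c|x-y|^2/\tau}\le C'_m\,d^{-n-m}e^{-c'd}.\tag{3.1}$$
The reflection $z\mapsto-z$ turns $U^*$ and $T^*$ into the operators $U$ and $T$ for the coefficients $a(-t)$. So what we prove for $U$ and $T$ also holds for their adjoints.

**The bounds for $u$.** In (A), apply (F2) to the integrable majorant $d^{-n}e^{-c'd}$. For the other cases use
$$\|P(t,s)\|_{X\to X}\le Ce^{-(t-s)}.\tag{3.2}$$
This holds for $X=L^p(\omega)$, $1\le p<\infty$, by (F2). It holds with $C=1$ for $C^\alpha$ and for unweighted $L^p$, $1\le p\le\infty$. Then apply (F2), or Young's inequality, in $t$.

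**The equation.** Let $h$ be bounded and Lipschitz, with bounded continuous $x$-derivatives of all orders. Then $\frac d{ds}P(t,s)h(s)=P(t,s)Lh(s)$ for a.e. $s<t$. Integrating, and then letting $s\to-\infty$, we get
$$h(t)=P(t,s)h(s)+\int_s^tP(t,\sigma)Lh(\sigma)\,d\sigma,\qquad h=ULh .\tag{3.3}$$
Applying this to the $x$-mollifications of a bounded solution of $Lh=0$ proves uniqueness.

By reflection, $U^*L^*\varphi=\varphi$ for test functions $\varphi$. So Fubini's theorem gives, in distributions,
$$\partial_tu=a^{kl}\partial_{kl}u-u+f .\tag{3.4}$$
If $f\in C_c^2$, the functions $\nabla_x^mu=U\nabla_x^mf$, $m\le2$, are bounded and continuous. Hence $u$ is a classical solution, and (3.4) holds at every Lebesgue point of $a$. The formulas in (iv) are proved in Section 5.

By (3.4), part (i) reduces to estimating $T$.

### 3.2. Case (A): sweeping in space-time

The Fourier transform in $x$ satisfies
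$$|\xi|^2|\widehat u(t,\xi)|\le\int_0^\infty|\xi|^2e^{-\Lambda\tau|\xi|^2}|\widehat f(t-\tau,\xi)|\,d\tau .$$
Young's inequality in $t$ and Plancherel's theorem give $\|\nabla_x^2u\|_2\le\Lambda^{-1}\|f\|_2$.

Fix a smooth function $\theta$ equal to $0$ on $B(0,\frac12)$ and to $1$ off $B(0,1)$. Put
$$\theta_r=\theta\Big(\frac{t-s}{r^2},\frac{x-y}r\Big),\qquad \Gamma_r=\theta_r\Gamma,$$
$$\kappa_r=L\Gamma_r=(\partial_t\theta_r-a^{kl}\partial_{kl}\theta_r)\Gamma-2a^{kl}\partial_k\theta_r\,\partial_l\Gamma .$$
By (3.1), $|\kappa_r|\le Cr^{-n-2}1_{d<r}$, so $\kappa_r$ is a sweeping kernel. By (3.3),
$$\int\Gamma(z,z')\kappa_r(z',\zeta)\,dz'=\Gamma_r(z,\zeta),\tag{3.5}$$
and the right side equals $\Gamma(z,\zeta)$ for $z\notin B(\zeta,r)$.

If $f\in L^2$ vanishes off $E$, it follows that
$$U(f-S_\Omega f)(z)=\int_\Omega(\Gamma-\Gamma_{\delta(\zeta)})(z,\zeta)f(\zeta)\,d\zeta=0\quad\text{for a.e. }z\notin E_\Omega .$$
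Fubini's theorem applies by the proof of Lemma 2, since $U(Mf)<\infty$ a.e. Now (F3), used at fixed $t$, gives (2.1).

So $T$ is sweepable, and by reflection so is $T^*$. Theorem 3 with $p_0=2$ proves case (A). For $p>1$, density shows that the extension of $T$ is still the distributional derivative $\partial_{ij}U$.

### 3.3. Case (B): sweeping in time

Take $Z=\mathbb R$ and $X=L^p(\omega)$, so that $X^*=L^{p'}(\omega^{1-p'})$. The weight $w(t,x)=\omega(x)$ is a parabolic $A_p$ weight. By case (A), $T$ is bounded on $L^p(\mathbb R;X)$.

By (3.2),
$$\kappa_r(t,s)=r^{-1}1_{0<t-s<r}\,P(t,s)$$
is a sweeping kernel. For $t>s$,
$$\int P(t,\sigma)\kappa_r(\sigma,s)\,d\sigma=\min\Big(1,\frac{t-s}r\Big)P(t,s).$$
For $t\le s$, both the integral and $P(t,s)$ vanish. So the integral equals $P(t,s)$ whenever $|t-s|\ge r$.

As before, if $f$ vanishes off $E$, then $U(f-S_\Omega f)(t)=0$ for a.e. $t\notin E_\Omega$. At those times its $x$-derivatives vanish too. Thus $T$ is sweepable, and by reflection so is $T^*$. Theorem 3 with $p_0=p$ proves case (B).

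### 3.4. Case (C): a pointwise bound

Let $H(t)=[f(t)]_\alpha$. For $m\ge1$ we have $\int\nabla_x^m\Gamma\,dy=0$. Subtracting $f(s,x)$ from $f(s,y)$ and using (3.1) gives
$$\|\nabla_x^mP(t,s)f(s)\|_\infty\le Ce^{-\tau}\tau^{(\alpha-m)/2}H(s).\tag{3.6}$$
So $Tf(t)=\int\partial_{ij}P(t,s)f(s)\,ds$ converges in the supremum norm whenever $MH(t)<\infty$. If $|x-x'|=\rho$, the cases $m=2,3$ and (F2) give
$$|Tf(t,x)-Tf(t,x')|\le C\int_0^\infty\min\big(\tau^{\frac{\alpha-2}2},\rho\,\tau^{\frac{\alpha-3}2}\big)H(t-\tau)\,d\tau\le C\rho^\alpha MH(t).$$
That is,
$$[Tf(t)]_\alpha\le CMH(t).\tag{3.7}$$
The estimates of case (C) follow from (F1), and trivially when $q=\infty$.

It remains to check that $Tf$ is strongly measurable into $C^\alpha$. In the part $\tau<\varepsilon$ of the integral, freeze $a$ and $f$ at time $t$. The result is a continuous function of $(a(t),f(t))$ plus a Bochner integral over $\tau>\varepsilon$, so it is strongly measurable. The derivative of $G_A$ in a matrix direction $b$ is $b^{kl}\partial_{kl}G_A$. Hence the computation above bounds the $C^\alpha$ error by
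$$C\sup_{r<\varepsilon}\frac1r\int_{t-r}^t\big([f(s)-f(t)]_\alpha+H(t)|a(s)-a(t)|\big)\,ds ,$$
which tends to $0$ for a.e. $t$. This completes the proof of (i). ∎

## 4. BMO: proof of (ii)

This is the standard splitting into near and far parts. Put $\sigma=w^{-1}\in A_1$ and normalize so that $|f|\le\sigma$. Fix a ball $B$ of radius $r$ and a point $z_0\in B$. Let $f_1=1_{2B}f$ and $f_2=f-f_1$.

Since $w\in A_2$, part (i) gives
$$\int_B|Tf_1|\le\sigma(B)^{1/2}\|Tf_1\|_{L^2(w;X)}\le C\sigma(2B)\le C|B|\,M\sigma(z_0).$$

For $f_2$, use $\partial_tK=a^{kl}\partial_{kl}K-K$ and (3.1). In space-time they give $|\nabla_xK|\le Cd^{-N-1}$ and $|\partial_tK|\le Cd^{-N-2}$. For $Z=\mathbb R$ the kernel is $\partial_{ij}P(t,s)$, and by (F2) its $t$-derivative has norm at most $C|t-s|^{-2}$. In either case, for $z\in B$,
$$|Tf_2(z)-Tf_2(z_0)|\le C\int\frac{r\,\sigma(\zeta)\,d\zeta}{(r+d(z_0,\zeta))^{N+1}}\le CM\sigma(z_0).$$
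Hence $M^\#Tf\le CM\sigma\le C\sigma$ a.e.

Also $|\partial_tu-a^{kl}\partial_{kl}u|=|f-u|\le C\sigma$, by (F2). If $a$ is constant, these two bounds give $M^\#(\partial_tu)\le C\sigma$. ∎

## 5. The formulas: proof of (iii)

Let $T_\varepsilon f$ and $T'_\varepsilon f$ be the first and second truncated integrals in (1.1). Let $R_\varepsilon$ be the smooth truncation, with kernel $K_\varepsilon=\partial_{ij}\Gamma_\varepsilon$. In this section $\kappa_r$ is the kernel of Section 3.2. Steps 1–3 treat cases (A) and (B).

Put $\Phi_\varepsilon(t,x)=\varepsilon^{-n-2}e^{-(|t|^{1/2}+|x|)/\varepsilon}$. By (F2), convolution with $\Phi_\varepsilon$ is bounded on $Y$ uniformly in $\varepsilon>0$; in (B), apply (F2) to one variable at a time. In particular $e^{-cd(\cdot,0)}f\in L^1$ for all $c>0$. By (3.1), each truncated integral therefore converges absolutely and defines a bounded operator on $Y$.

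**Step 1: $R_\varepsilon f\to Tf$ in $\widetilde Y$.** For $f\in C_c^2$,
$$R_\varepsilon f-Tf=\int(\Gamma_\varepsilon-\Gamma)\,\partial_{ij}f\,d\zeta=O(\varepsilon^2)$$
uniformly, with support in a fixed compact set.

Let $Q_\varepsilon$ be the operator with kernel $\kappa_\varepsilon$. By (3.5), $R_\varepsilon=TQ_\varepsilon$. Since $|Q_\varepsilon f|\le C\Phi_\varepsilon*|f|$, the maps $R_\varepsilon:Y\to\widetilde Y$ are uniformly bounded. The claim follows by density.

**Step 2: $R_\varepsilon f\to Tf$ a.e.** By reflection, $R_\varepsilon^*=T^*Q'_\varepsilon$, where $Q'_\varepsilon$ is also given by a sweeping kernel. Taking adjoints gives
$$\sup_\varepsilon|R_\varepsilon f|\le CM(Tf)\qquad(f\in L^2).$$
By density, $R_\varepsilon f$ converges a.e. for $f\in L^2$.

Let $f\in L^1$ and $\Omega=\{Mf>\lambda\}$. Then $h=S_\Omega f\in L^2$ by Lemma 2 and (F1). For $z\notin\Omega$,
$$R_\varepsilon(f-h)(z)=\int_\Omega\Big[K_\varepsilon(z,\zeta)-\int K_\varepsilon(z,z')\kappa_{\delta(\zeta)}(z',\zeta)\,dz'\Big]f(\zeta)\,d\zeta .$$
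The bracket is $O(\varepsilon^{-n-2})$, because $K_\varepsilon$ is. It vanishes when $d(z,\zeta)\ge2\varepsilon$. Indeed $\delta(\zeta)\le d(z,\zeta)/3$, so then $K_\varepsilon=K$ throughout the bracket, and we can differentiate (3.5) twice in $x$. Therefore
$$|R_\varepsilon(f-h)(z)|\le C\varepsilon^{-n-2}\int_{B(z,2\varepsilon)}1_\Omega|f|\longrightarrow0\quad\text{for a.e. }z\notin\Omega .$$
Since $|\Omega|\to0$ as $\lambda\to\infty$, $R_\varepsilon f$ converges a.e.

Finally let $f\in Y$ and let $B$ be a ball. Then $1_{2B}f\in L^1$, while on $B$ the contribution of the rest of $f$ does not depend on small $\varepsilon$. So the limit exists a.e., and Step 1 identifies it as $Tf$.

**Step 3: sharp truncations.** Let $b_\varepsilon$ be the kernel of $T'_\varepsilon-R_\varepsilon$ or of $T_\varepsilon-T'_\varepsilon$. It vanishes unless $0<t-s\le\varepsilon^2$ and $d\ge\varepsilon/2$. So (3.1) gives $|b_\varepsilon(z,\zeta)|\le C\Phi_\varepsilon(z-\zeta)$. With $m_\varepsilon(t)=\int b_\varepsilon\,d\zeta$,
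$$\Big|\int b_\varepsilon f\,d\zeta-m_\varepsilon f(z)\Big|\le C\int_{0<t-s\le\varepsilon^2}\Phi_\varepsilon(z-\zeta)\,|f(\zeta)-f(z)|\,d\zeta .\tag{5.1}$$
As for any approximate identity, the right side tends to $0$ at Lebesgue points of $f$, and in $Y$ by density. The functions $m_\varepsilon$ are uniformly bounded, so it remains to find their limit.

For $T'_\varepsilon-R_\varepsilon$ we have $m_\varepsilon=0$, since $\int\partial_{ij}\Gamma_\varepsilon\,dy=0$.

For $T_\varepsilon-T'_\varepsilon$, let $t$ be a Lebesgue point of $a$, so that $\varepsilon^{-2}\int_{t-\varepsilon^2\tau}^ta\to\tau a(t)$. Scaling, dominated convergence and the divergence theorem give
$$m_\varepsilon(t)\to\int_0^1\!\!\int_{|y|>1}\partial_{ij}G_{\tau a(t)}\,dy\,d\tau
=\int_0^1\!\!\int_{|y|=1}y_i(a(t)^{-1}y)_j\,G_{\tau a(t)}(y)\,dS\,\frac{d\tau}{2\tau}=I_{ij}(t).$$
For the last equality put $\tau=\rho^{-2}$ and use polar coordinates. This proves (1.1).

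Formula (1.2) follows from (1.1), (3.4) and the identities
$$\partial_t\Gamma=a^{kl}\partial_{kl}\Gamma-\Gamma,\qquad a^{kl}I_{kl}+J=1 ,$$
because the truncated integrals of $\Gamma f$ tend to $u$ by dominated convergence.

For $f\in C_c^2$, Steps 1 and 3 apply at every $x$ and every Lebesgue point $t$ of $a$. This completes (iv).

**Step 4: case (C).** By (3.6), $\|Tf(t)-T'_\varepsilon f(t)\|_\infty\le C\varepsilon^\alpha MH(t)$. The right side of (5.1) is at most
$$C\varepsilon^\alpha MH(t)+C\varepsilon^{-2}\int_{t-\varepsilon^2}^t|f(s,x)-f(t,x)|\,ds .$$
The omitted part of $\int\Gamma f$ is at most $\int_{t-\varepsilon^2}^tP(t,s)|f(s)|\,ds$.

By vector-valued Lebesgue differentiation, for a.e. $t$ all these errors are $o(1)(1+|x|^\alpha)$, and so is $(m_\varepsilon-I_{ij})f$. They are $o(1)$ uniformly in $x$ if $f\in L^1_{\rm loc}(\mathbb R;C_b)$.

For $f\in C_c^\infty$ the errors vanish outside a bounded time interval. They and their $x$-gradients are uniformly bounded and tend to $0$ uniformly in $x$ for a.e. $t$. So they tend to $0$ in $Y$ when $q<\infty$. All the truncations satisfy (3.7) uniformly in $\varepsilon$, by its proof and the bound on $b_\varepsilon$. Hence convergence in $\widetilde Y$ extends to the closure of $C_c^\infty$. ∎

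## 6. The Cauchy problem: proof of (v)

Extend $f$ by zero to $t\le0$. Then $v=P(\cdot,0)g+Uf$, and the $L^p$ bound follows from (3.2). For $g\in C_c^2$, the first term solves the homogeneous equation with initial value $g$. It can be differentiated under the integral sign by (3.1). Uniqueness follows from (3.3), after mollifying in $x$ and letting $s\downarrow0$.

For $g=0$, extend the weights evenly in $t$. This preserves the $A_p$ classes. Indeed, a ball meeting $\{t=0\}$ lies in a ball of twice the radius centred on $\{t=0\}$, and there the averages of an even function equal its averages over the upper half. Also, the half-space sharp function is at most a constant times the whole-space one. So (i)–(iii) follow by restriction. ∎

## 7. The three omitted assertions are false

Take $n=1$ and all weights equal to $1$.

**BMO for $\partial_tu$ ([ST], Theorems 1.3 and 1.5).** Let $a=1$ for $t<0$ and $a=2$ for $t>0$. Suppose that $f$ is supported in $\{t\le-\varepsilon\}$. Then $u$ and $u_{xx}$ are continuous across $t=0$, so $\partial_tu=au_{xx}-u$ jumps by $u_{xx}(0,\cdot)$.

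On small balls centred at the jump, the mean oscillation tends to half the size of the jump. The asserted bounds would therefore imply, respectively,
$$|u_{xx}(0,0)|\le C\|f\|_\infty,\qquad\|u_{xx}(0,\cdot)\|_2\le C\|f\|_{L^\infty(L^2)} .$$

The first inequality fails for $f=\operatorname{sgn}K(0,\cdot)$ restricted to $(-1,-\varepsilon)\times(-1,1)$, since then
$$u_{xx}(0,0)=\int_\varepsilon^1\!\int_{-1}^1e^{-\tau}|G_\tau''(y)|\,dy\,d\tau\ge c\log\frac1\varepsilon .$$

For the second, choose unit vectors $\phi_k\in L^2$ with spectrum in $\{2^k<|\xi|<2^{k+1}\}$. Let $f(s)=\phi_k$ for $4^{-k}<-s<2\cdot4^{-k}$, $k=1,\dots,m$, and let $f=0$ otherwise. On the $k$-th frequency band, $|\widehat{u_{xx}}(0,\xi)|\ge e^{-9}|\widehat\phi_k(\xi)|$. So $\|u_{xx}(0,\cdot)\|_2\ge e^{-9}\sqrt m$, while $\|f\|_{L^\infty(L^2)}=1$.

**Uniform and norm convergence in case (C) ([ST], Theorem 1.6).** Let $a=1$ and $f=1_{(0,2)}(t)|x|^\alpha$. For $1<t<2$ and $\varepsilon<1$, the error $T_\varepsilon f-I_{11}f-Tf$ does not depend on $t$. It equals
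$$\eta_\varepsilon(x)=(m_\varepsilon-I_{11})|x|^\alpha-\int_0^{\varepsilon^2}\!\!\int_{-\varepsilon}^{\varepsilon}e^{-\tau}G_\tau''(y)\big(|x-y|^\alpha-|x|^\alpha\big)\,dy\,d\tau ,$$
where
$$m_\varepsilon=\int_0^1e^{-\varepsilon^2\tau}G_\tau(1)\,\frac{d\tau}\tau<I_{11}.$$
The double integral is $O(\varepsilon^\alpha)$ uniformly in $x$. So $\eta_\varepsilon$ is unbounded, and the convergence is not uniform.

Moreover, since $G_\tau''=\partial_\tau G_\tau$,
$$\varepsilon^{-\alpha}\eta_\varepsilon(\varepsilon x)\longrightarrow\eta(x)=-\int_{-1}^1G_1(y)\big(|x-y|^\alpha-|x|^\alpha\big)\,dy .$$
Here $\eta(0)<0$ and $\eta(x)\to0$ as $x\to\infty$. Hence $\liminf_{\varepsilon\to0}[\eta_\varepsilon]_\alpha\ge[\eta]_\alpha>0$. So the $C^\alpha$-valued truncations converge neither in $L^q$ nor in measure.

## References

[Ca] A. P. Calderón, Inequalities for the maximal function relative to a metric, *Studia Math.* 57 (1976), 297–306.

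[Ch] J.-H. Choi, A regularity theory for evolution equations with time-measurable pseudo-differential operators in weighted mixed-norm Sobolev–Lipschitz spaces; cited here as quoted in [CR].

[CR] J.-H. Choi and J. Ryu, A regularity theory for second-order parabolic partial differential equations in weighted mixed-norm Sobolev–Zygmund spaces, arXiv:2512.24020.

[DK] H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, *Trans. Amer. Math. Soc.* 370 (2018), 5081–5130.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GV] C. Gallarati and M. Veraar, Maximal regularity for non-autonomous equations with measurable dependence on time, *Potential Anal.* 46 (2017); arXiv:1410.6394.

[K1] N. V. Krylov, The Calderón–Zygmund theorem and its applications to parabolic equations, *St. Petersburg Math. J.* 13 (2002), 509–526.

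[K2] N. V. Krylov, The Calderón–Zygmund theorem and parabolic equations in $L_p(\mathbb R,C^{2+\alpha})$-spaces, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (5) 1 (2002), 799–820.

[La] M. T. Lacey, An elementary proof of the $A_2$ bound, *Israel J. Math.* 217 (2017).

[LO] A. K. Lerner and S. Ombrosi, Some remarks on the pointwise sparse domination, *J. Geom. Anal.* 30 (2020).

[Lo] E. Lorist, On pointwise $\ell^r$-sparse domination in a space of homogeneous type, *J. Geom. Anal.* 31 (2021).

[Mu] B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, *Trans. Amer. Math. Soc.* 165 (1972), 207–226.

[OSS] Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[ST] P. R. Stinga and J. L. Torrea, Hölder, Sobolev, weak-type and BMO estimates in mixed-norm with weights for parabolic equations, arXiv:1808.01311.
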